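\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{There are Gordian unknots in a periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknotted loop of rope is Gordian if it cannot be opened out into a round circle unless it is first stretched or made thinner. Do such loops exist? We prove that they do in Euclidean space with periodic boundary conditions.

Every flat $3$-torus contains Gordian unknots, for the standard notion of thickness and for every sufficiently thin rope. Their number tends to infinity as the thickness tends to zero. They are held by a configuration of three strands which resists a small sideways force, although the rope has no friction.

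The original question, about a single loop in $\R^3$, is not settled here.
\end{abstract}

\section{Introduction}

Must an unknotted loop of slippery rope come undone when it is pulled tight? To make the question precise, let $\Lambda\subset\R^3$ be a lattice and let $T=\R^3/\Lambda$. We write $L$ for length.

\begin{definition}
A \emph{rope of thickness $\eps$} is a closed $C^1$ curve in $T$ such that
\begin{enumerate}
\item[(R1)] its unit tangent is $\eps^{-1}$-Lipschitz with respect to arc length;
\item[(R2)] two points of its preimage in $\R^3$ are at least $2\eps$ apart, unless an arc of the preimage of length less than $\pi\eps$ joins them.
\end{enumerate}
A rope is an \emph{unknot} if it bounds an embedded disc. A \emph{deformation} is a continuous family of ropes of thickness $\eps$. An unknot is \emph{Gordian} if no deformation takes it to a round circle without exceeding its initial length.
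\end{definition}

Conditions (R1) and (R2) say that the preimage has reach at least $\eps$, which is the standard notion of thickness \cite{LSDR,CKS}. We use the usual compactness property \cite{CKS,GMSM}: a sequence of ropes of thickness $\eps$ and bounded length has a subsequence whose constant-speed parametrisations converge in $C^1$, and the limit is a rope of thickness $\eps$ isotopic to almost all terms of the subsequence. In particular, deformations of bounded length are $C^1$-continuous.

\paragraph{Gordian unknots.}
The question arose from the work of Freedman, He and Wang on knot energies \cite{FHW}. Piera\'nski, Przyby\l{} and Stasiak found numerical candidates \cite{PPS}, and Cantarella, Fu, Kusner, Sullivan and Wrinkle expected infinitely many examples \cite[\S7.2]{CFKSW}. Nabutovsky proved an analogue for hyperspheres of high dimension \cite{Nab}. Ayala gives examples for a different notion of thickness, in which the curvature bound is more restrictive than the tube radius requires \cite{Ayala}. For the standard thickness the problem in $\R^3$ is open; see \cite{AB} and \cite[Problem~10.11]{Ozawa}.

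\paragraph{Gordian links.}
More is known with several components. Coward and Hass found a split link \cite{CH}, and Ayala Hoffmann and Hass an unlink \cite{AH}, which cannot be separated if each component keeps its length. Kusner and Kusner \cite{KK} and Bauermeister \cite{Bau} gave examples in which only the total length is constrained. These arguments rely on closed components that are too short to slip over an obstacle. A single rope can feed length from any part of itself to any other, so a different lock is needed.

\paragraph{Periodic space.}
The flat torus is the usual setting for simulations in which polymers are pulled tight to reveal their entanglements \cite{Everaers}. It has no contractible closed geodesics, so an unknot cannot be trapped by the geometry of the space alone. We take the rope arbitrarily thin, so it is not jammed by a lack of room either.

\paragraph{Our contributions.}
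We solve the Gordian unknot problem in every flat $3$-torus.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every flat $3$-torus $T$, every integer $k$ and every sufficiently small $\eps>0$, there are $k$ Gordian unknots of thickness $\eps$ in $T$, of different lengths. If $\gamma$ is one of them, then a deformation of $\gamma$ through ropes of length at most $L(\gamma)+c\eps$ never becomes shorter than $\gamma$ and never reaches a round circle.
\end{theorem}

The preimage of $\gamma$ in $\R^3$ is thus a triply periodic link whose components bound disjoint discs, but which cannot be loosened periodically. We know of no earlier Gordian unknot, for the standard thickness, in a flat $3$-manifold. The proof has three parts.
\begin{enumerate}
\item \emph{Thickness can replace friction.} Section~\ref{sec:gates} describes a \emph{gate}: two strands lie side by side on a third, and cannot exchange places without an expense of length proportional to $\eps$.
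\item \emph{Gates can hold a loop that is topologically free.} Section~\ref{sec:polygon} arranges gates round a zigzag loop whose spanning disc meets no other strand.
\item \emph{The rope can supply its own frame.} A long band attached to this loop runs many times round a rigid system of closed geodesics. Section~\ref{sec:confine} shows that this keeps every strand in place.
\end{enumerate}
Section~\ref{sec:proof} puts the parts together. Only the third uses the torus.

A doubled rope which stays tangled as long as its end is trapped goes back to \cite{FHW}. Separating a tangle into layers, and arguing with one strand from each of several bundles of parallel strands, are techniques used for braid words by Vernitski \cite{Ver}; we prove the forms of them that we need.

\section{Gates}\label{sec:gates}

This section is local and Euclidean. We fix a sufficiently small absolute constant $\varphi>0$. Constants hidden in $O(\cdot)$ are absolute.

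\subsection{Length and excess}

The \emph{excess} of an arc $\alpha$ from $x$ to $y$, with respect to a unit vector $\tau$, is
\[
 e=L(\alpha)-\ip{\tau}{y-x}=\tfrac12\int_\alpha|\alpha'-\tau|^2\,ds\ \ge0 .
\]
It is additive along the arc. In the arc length parametrisation, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:straight}
 |\alpha(s)-x-s\tau|\le\sqrt{2se}.
\end{equation}
If a polygon enters a corner in the unit direction $u$ and leaves it in the unit direction $u'$, we call $-u$ and $u'$ the \emph{legs} of the corner, and $f=u-u'$ its \emph{force}.

\begin{lemma}\label{lem:identity}
Let $P$ be a polygon with corners $p_i$ and forces $f_i$, and let $\gamma$ be a curve with marked points $m_i$, in the same order. Suppose that both are closed, or that both are arcs with the same endpoints. Then
\[
 L(\gamma)-L(P)=\sum_i\ip{f_i}{m_i-p_i}+X,
\]
where $X$ is the total excess of the pieces into which the marks cut $\gamma$, each with respect to the direction of the corresponding edge of $P$.
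\end{lemma}

\begin{proof}
Add the definitions of the excesses, sum by parts, and subtract the same identity for $P$.
\end{proof}

\subsection{The barrier}

\begin{definition}
A \emph{gate} consists of an orthonormal frame $e_1,e_2,e_3$ and three corners $B,C,D$ at one point $q$, with legs $B^\pm,C^\pm,D^\pm$ and forces $f_B,f_C,f_D$, such that:
\begin{enumerate}
\item[(G1)] $f_B+f_C+f_D=0$;
\item[(G2)] $B^\pm$, $C^\pm$, $D^\pm$ are at distance less than $10\varphi^2$ from $\pm e_1-\frac12\varphi e_3$, $\pm e_1-\varphi e_3$, $\pm e_2+\frac32\varphi e_3$, respectively;
\item[(G3)] $\ip{B^\pm}{e_2}>0>\ip{C^\pm}{e_2}$;
\item[(G4)] with $a=\ip{f_C}{e_3}$ and $b=\ip{f_B}{e_3}$, the vector $\xi=(bf_C-af_B)/(a+b)$ is non-zero and makes an angle less than $\pi/4$ with $e_2$.
\end{enumerate}
\end{definition}

Thus $a=2\varphi+O(\varphi^2)$ and $b=\varphi+O(\varphi^2)$, and (G2)--(G4) are open conditions. At a gate, \emph{above} and \emph{projection} refer to the direction $e_3$. One should picture $B$ and $C$ pressed down on $D$, and pushed against each other along $D$ by the much smaller force $\xi$.

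Let $r>0$. Three disjoint arcs $B,C,D$, oriented roughly along $e_1,e_1,e_2$, are \emph{seated} if there are points $x_B\in B$, $x_C\in C$ and $d_B,d_C\in D$ such that:
\begin{enumerate}
\item[(S1)] $x_B=d_B+g_Be_3$ and $x_C=d_C+g_Ce_3$, with $g_B,g_C>0$;
\item[(S2)] within arc length $r$ of $x_B$, of $x_C$ and of $d_B$, the tangents of $B$, $C$ and $D$ make angles at most $\pi/8$ with $e_1$, $e_1$ and $e_2$, respectively, and $d_C$ lies on this part of $D$;
\item[(S3)] $\ip{d_C-d_B}{e_2}\ge0$.
\end{enumerate}
They are \emph{strictly seated} if the bounds on the angles and the inequality (S3) are strict. We mark seated arcs at $m_B=x_B$, at $m_C=x_C$, and at a random point $m_D$, equal to $d_B$ or $d_C$ with probabilities $b/(a+b)$ and $a/(a+b)$. Let $F$ be the mean of $\sum_{R=B,C,D}\ip{f_R}{m_R-q}$.

\begin{lemma}[barrier]\label{lem:barrier}
For seated arcs, $F\ge ag_C+bg_B$. Suppose moreover that the arcs are at least $2\eps$ apart and satisfy \textup{(R1)} with $\eps<r$, and that they are not strictly seated. If $X$ is their mean total excess with respect to the edges of the gate, then
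\[
 F+X\ \ge\ 2(a+b)\eps+\varphi\eps .
\]
\end{lemma}

\begin{proof}
By (G1) and (S1),
\[
 F=ag_C+bg_B+\ip{\xi}{d_C-d_B}.
\]
By (S2) and (S3), the chord $d_C-d_B$ is zero or makes an angle at most $\pi/8$ with $e_2$. So the last term is non-negative by (G4).

For the second claim, note that $g_B,g_C\ge2\eps$. If equality holds in (S3), then $d_B=d_C$, and $x_B$ and $x_C$ lie on one vertical line. One of $g_B,g_C$ is then at least $4\eps$, which adds at least $2b\eps\ge\varphi\eps$. If an angle in (S2) equals $\pi/8$, then by (R1) there is an arc of length $\eps/8$ on which the tangent differs by more than $1/5$ from both edge directions. This adds at least $\eps/400\ge\varphi\eps$ to $X$.
\end{proof}

\subsection{The model}

Let $\kappa$ be a large absolute constant, with $\kappa\varphi$ small. The \emph{model at scale $\eps$} is obtained from three corners at one point by translating $B$ and $C$ by
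\[
 t_B=\eps\bigl((2+\kappa\varphi)e_3-2e_2\bigr),\qquad
 t_C=\eps\bigl((2+\kappa\varphi)e_3+2e_2\bigr),
\]
leaving $D$ in place, and rounding each corner by a circular arc of radius $\eps$. For a gate,
\begin{equation}\label{eq:model}
 \ip{f_B}{t_B}+\ip{f_C}{t_C}=2(a+b)\eps+O(\varphi^2\eps).
\end{equation}

\begin{lemma}\label{lem:model}
If the legs satisfy \textup{(G2)}, the model satisfies \textup{(R1)} and \textup{(R2)}, it is strictly seated for $r\ge5\eps$, and $C$ is nowhere above $B$.
\end{lemma}

\begin{proof}
Take $\eps=1$. Rounding moves points by $O(\varphi^2)$. If a point of $B$ or $C$ and a point of $D$ have projections less than $2$ apart, both are within $O(1)$ of the original corner. Their heights then differ by $2+\kappa\varphi-O(\varphi)\ge2$.

At $e_1$-coordinate $x$, the vector from $B$ to $C$ is
\[
 4e_2-\tfrac12\varphi|x|\,e_3+O\bigl(\varphi^2(1+|x|)\bigr).
\]
Its $e_2$-component exceeds $3$ if $|x|\le10/\varphi$, and its $e_3$-component is less than $-3$ otherwise. All slopes are $O(\varphi)$, so $B$ and $C$ are more than $2$ apart, and $C$ is nowhere above $B$. Finally, $d_C-d_B=4e_2+O(\varphi)$.
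\end{proof}

So in the model the strand $C$ passes under $B$, crosses $D$ beside it, and passes back under $B$. Topologically nothing prevents it from withdrawing.

\begin{lemma}[layers]\label{lem:layers}
Consider three disjoint arcs in a cube with edges parallel to $e_1,e_2,e_3$. Suppose that $B$ and $C$ are graphs over the $e_1$-axis and $D$ is a graph over the $e_2$-axis, each joining two opposite faces, and that the six endpoints have distinct projections. Suppose that in projection $D$ meets each of $B$ and $C$ once, passing below it, and that the signed number of crossings of $C$ over $B$ is zero. Then the endpoints determine the isotopy class of the tangle.
\end{lemma}

\begin{proof}
Push $D$ down to the bottom of the cube, where its position is unique up to isotopy. Above it lies a braid on two strands, which is determined by its endpoints and the signed number of crossings of $C$ over $B$.
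\end{proof}

\section{The polygon}\label{sec:polygon}

Our ropes will lie close to a closed polygon $P$, which we now construct. A point is \emph{rational} if it lies in $\Lambda\otimes\mathbb Q$, and a line is rational if it contains two rational points. We work in $\R^3$ first, and then in $\R^3/M\Lambda$ for a large integer $M$. This torus is similar to $T$, so it suffices to prove the theorem there.

\subsection{A loop held by gates}

\begin{lemma}\label{lem:crown}
There are closed polygons $C$ and $J$ in $\R^3$ with the following properties, where $v_0,\dots,v_{N-1}$ are the corners of $C$ and $H$ is their convex hull.
\begin{enumerate}
\item[\textup{(i)}] At each $v_k$ with $k\ge1$, the corner of $C$ and two corners $B,D$ of $J$ form a gate. The polygons have no other intersections or self-intersections, and no edge of $J$ joins two gates.
\item[\textup{(ii)}] The other corners of $J$ are rational and lie outside $H$. The point $v_0$ is rational and is a vertex of $H$. For some corner $j_0\notin H$ of $J$, the segment $v_0j_0$ meets $H$ only in $v_0$, and is not parallel to an edge at either end.
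\item[\textup{(iii)}] If at each gate $B$ is raised slightly and $D$ is lowered slightly, then $J$ becomes an unknot disjoint from a disc $\Delta\subset H$ bounded by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The gates.} Let $N$ be even, with $\varphi^{-2}\le N<\varphi^{-2}+2$, and put
\[
 v_k=\Bigl(\cos\tfrac{2\pi k}N,\ \sin\tfrac{2\pi k}N,\ (-1)^kh\Bigr),\qquad
 h=\sin\tfrac\pi N\,\tan\varphi=O(\varphi^3).
\]
Let $\Delta$ be the cone over $C$ from the origin. At $v_k$, let $\mathbf t$ and $\mathbf r$ be the horizontal unit vectors tangent to the unit cylinder and pointing out of it, and let $\mathbf z=(0,0,(-1)^k)$. Put
\[
 e_1=\mathbf t,\qquad e_2=\cos2\varphi\;\mathbf r+\sin2\varphi\;\mathbf z,\qquad
 e_3=-\sin2\varphi\;\mathbf r+\cos2\varphi\;\mathbf z .
\]
The force of $C$ is $2\cos\varphi\sin\frac\pi N\,\mathbf r+2\sin\varphi\,\mathbf z=ae_3+\eta e_2$, where
\[
 a=2\varphi+O(\varphi^3),\qquad \eta=(2\pi+4)\varphi^2+O(\varphi^4)>0 .
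\]
Put $b=a/2$, $f_B=be_3-\eta e_2$ and $f_D=-(a+b)e_3$, and define
\[
 B^\pm=\pm\sqrt{1-\tfrac14|f_B|^2}\;e_1-\tfrac12f_B,\qquad
 D^\pm=\pm\sqrt{1-\tfrac14|f_D|^2}\;e_2-\tfrac12f_D .
\]
Then (G1)--(G4) hold, with $\xi=\eta e_2$.

\emph{The disc is free.} The hull $H$ lies in the half-space $\ip{x-v_k}{e_2}\le0$, and the legs $B^\pm$ and $D^+$ point out of this half-space. We make these legs very short. The leg $D^-$ points inwards, in the vertical half-plane through $v_k$, and its $\mathbf z$-component is $-\varphi/2+O(\varphi^3)$. In this half-plane $\Delta$ is a segment of slope $h$. So the leg runs on the $-\mathbf z$ side of $\Delta$, and it leaves the slab $|z|\le h$ after a distance $O(\varphi^2)$. We end it just outside the slab. Near $v_k$, the disc $\Delta$ is a graph over a sector in the projection along $e_3$. The projection of $B$ meets this sector only at $v_k$, and $D$ lies below $\Delta$. Hence raising $B$ and lowering $D$ makes both arcs disjoint from $\Delta$.

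\emph{The polygon $J$.} Close up the raised arc $B$ by a short path above it, and the lowered arc $D$ by a path below it in its half-plane, both paths lying outside $H$. The resulting circles bound disjoint discs: at one gate these lie above $B$ and below $D$, and different gates lie in different sectors round the $z$-axis. Join the circles in a chain by bands lying outside $H$ and missing the interiors of these discs. The result is an unknot. We take it to be polygonal and in general position, with corners at the ends of the legs, and pull out a finger to provide $j_0$.

\emph{Rationality.} Regard $L(C)+L(J)$ as a function of the positions of the gates. It is critical by (G1). Its Hessian is positive definite, because each gate is joined to fixed corners by non-parallel edges. So if $v_0$ and the other corners of $J$ are moved to nearby rational points, the implicit function theorem gives nearby positions of the gates at which (G1) holds again. All the other properties are open.
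\end{proof}

Let $O$ be the midpoint of $v_0j_0$. Consider the closed polygon which goes round $C$, along $v_0j_0$, round $J$ and back along $j_0v_0$. We call its corners \emph{pinned} if they are not at gates.

\subsection{The frame}

The frame consists of finitely many lines of three kinds.

\paragraph{Rods.}
Take a pinned corner at $p$, with directions $u,u'$ and force $f$. There is an open set of planes through $p$ which meet $H$ at most in $p$. In one of them we can choose a unit vector $w\perp f$ with $w\notin\operatorname{span}(u,u')$. Fix $\sigma>0$ with $20\sigma<1-|\ip uw|$. Choose unit vectors $w_\pm\notin\operatorname{span}(u,u')$ within $\sigma$ of $w$ such that
\[
 \ip f{w_+}>0>\ip f{w_-},
\]
and such that the lines $p+\R w_\pm$ are rational, miss $O$, and meet $H$ at most in $p$. These are the two \emph{rods} of the corner.

\paragraph{Braces.}
The lines through $O$ that meet $H$ form a double cone whose halves meet only at $O$. A rod $\ell$ misses $O$, so it is not contained in this cone. Choose a rational point $o_\ell\in\ell$ such that the line $Oo_\ell$ misses $H$. Choose $\lambda_1,\lambda_2\in\Lambda$ such that $o_\ell-O,\lambda_1,\lambda_2$ are independent, and such that the two planes through $O$ and $o_\ell$ parallel to $\lambda_1$ and to $\lambda_2$ miss $H$. The three \emph{braces} of $\ell$ are the lines joining $O$ to $o_\ell$, to $o_\ell+M\lambda_1$ and to $o_\ell+M\lambda_2$.

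\paragraph{Axes.}
The \emph{axes} are three rational lines through $O$, in independent directions, which miss $H$.

\medskip
Each line of the frame lies in a rational line or plane which does not depend on $M$ and meets $H$ at most in $v_0$. The distinct translates of such a line or plane by $M\Lambda$ are at distances proportional to $M$. Fix $M$ so large that $C$, $J$ and $H$ lie in an embedded ball of $\R^3/M\Lambda$, and the lines project to closed geodesics which meet $H$ at most in $v_0$.

Each line has a \emph{base point} and three \emph{supports}, which pass through the base point in independent directions. For an axis or a brace these are $O$ and the axes. For a rod $\ell$ they are $o_\ell$ and its braces.

\subsection{The band}

Suppose that a path passes straight through a point of a closed geodesic $\ell$, and is not parallel to it. To \emph{insert} $\ell$ is to turn onto it there, go round it several times, and turn back onto the path. This creates two \emph{opposite corners}, at the same point and with opposite forces.

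Begin with the segment $v_0j_0$ and insert one axis at $O$. Insert the other axes and the braces at different passages through $O$ of axes already inserted and not parallel to them. Insert each rod $\ell$ at a passage through $o_\ell$ of the brace $Oo_\ell$. Let $W$ be a large integer. Choose the numbers of turns so that each edge along a line goes round it at least twice, and so that one edge of each line, its \emph{long edge}, goes round it at least $3W$ times. We call the resulting path the \emph{core}.

Finally, let $P=P_W$ be the closed polygon which goes round $C$, along the core, round $J$, and back along the core. It is null-homotopic. Its corners are corners of gates, pinned corners, and pairs of opposite corners, one pair for each insertion and each direction of travel. Their number does not depend on $W$, and neither does the image of $P$. When we regard a long edge as an edge of $P$, we use its outward copy.

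\section{Confinement}\label{sec:confine}

We now define a class of ropes near $P$ and show that its short members are much nearer to $P$ than the definition requires.

\subsection{A class of ropes}

Parametrise $P$ by arc length. The \emph{window} of a passage of $P$ through a point is the parameter interval of radius $5r$ about it. Fix $r$, independently of $W$, much smaller than the injectivity radius and than the distances along $P$ between corners and passages through base points or pinned points. We also require that the ball of radius $10r$ about a gate meets only the six edges of that gate.

Consider two passages through the same point, with four distinct legs. Call a vector $n\ne0$ \emph{admissible} if the map $(s,s')\mapsto P(s)-P(s')$ sends the boundary of the product of their windows into the complement of the closed ray $\R_{\ge0}n$. Here we use local lifts to $\R^3$. For an embedded curve $\gamma$ uniformly close to $P$, the \emph{crossing number} is the intersection number of $(s,s')\mapsto\gamma(s)-\gamma(s')$ with the ray $\R_{>0}n$. It is the signed number of crossings of the first strand over the second, seen along $n$. It has three evident properties:
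\begin{itemize}
\item it is constant under isotopies that stay close to $P$;
\item if it is non-zero, then $\gamma(s)-\gamma(s')\in\R_{>0}n$ for some $s,s'$ in the windows;
\item winding one strand $j$ times round the other changes it by $\pm j$.
\end{itemize}
We use the following \emph{tests}, each consisting of two passages and an admissible vector.
\begin{enumerate}
\item[(T1)] A pinned corner with force $f$, and any passage through that point of the long edge of one of its rods, with $n=f$.
\item[(T2)] A pair of opposite corners with forces $f,-f$, with $n=f+\nu$, where $\nu$ is a unit normal to their common plane.
\item[(T3)] Any straight passage of $P$ along a line through its base point, in direction $u$, and any passage through that point of the long edge of a support, in a direction $u'$ not parallel to $u$, with each of $n=\pm u\times u'$.
\end{enumerate}
In each case $n$ lies in none of the planes spanned by a leg of one passage and a leg of the other, so it is admissible. By (G3), $e_3$ is admissible for the passages $C$ and $B$ of a gate.

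Only finitely many geometric configurations occur here, and they do not depend on $W$. Fix $\delta>0$, independently of $W$, much smaller than $r$ and than the distance from $P$ within which all these crossing numbers are defined.

\begin{definition}
Let $\Omega_\eps$ be the set of unknots $\gamma$ of thickness $\eps$ and length at most $L(P)+1$ which, after a translation and a choice of constant-speed parametrisation on the parameter circle of $P$, satisfy:
\begin{enumerate}
\item[(U1)] $|\gamma(t)-P(t)|\le\delta$ for all $t$;
\item[(U2)] every test has non-zero crossing number;
\item[(U3)] at every gate the three windows are seated, and the crossing number of $C$ over $B$ is zero.
\end{enumerate}
\end{definition}

These conditions pass to $C^1$ limits of ropes, so $\Omega_\eps$ is compact.

\begin{lemma}\label{lem:nonempty}
For fixed $W$ and all small $\eps$, the set $\Omega_\eps$ contains a rope of length at most $L(P)+1/W$.
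\end{lemma}

\begin{proof}
Resolve the gates as in Lemma~\ref{lem:crown}(iii). The core meets $H$ only at $v_0$, so a small perturbation makes it an embedded arc from $C$ to $J$ whose interior misses $J$ and $\Delta$.

For each test, push a small finger of the core to the other strand of the test and wind it many times round that strand. For the pinned corners at $v_0$ and $j_0$, wind it round the core just beside that end, away from $\Delta$. Each finger changes only the crossing numbers between the passages concerned, so we can make all the tests non-zero. Now thicken the core to a very narrow band and form the band sum of $C$ and $J$, twisting the band if necessary so that the sum follows $P$. The band and $\Delta$ form an embedded disc which meets $J$ only in the attaching arc. So the sum is isotopic to $J$, and is an unknot.

Replace each resolved gate by a small copy of the model. By Lemmas~\ref{lem:model} and~\ref{lem:layers}, this preserves the isotopy class and gives (U3). Round the remaining corners. All these changes can be made arbitrarily small in distance and in length. The resulting embedded $C^{1,1}$ curve has positive thickness, so it belongs to $\Omega_\eps$ for all small $\eps$.
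\end{proof}

\subsection{Short ropes are close to the polygon}

In what follows $o(1)$ denotes a quantity that tends to zero as $W\to\infty$, uniformly in $\eps$ and $\gamma$. The letter $K$ denotes constants independent of $W$, $\eps$ and $\gamma$.

\begin{proposition}\label{prop:confine}
Let $W$ be large, and let $\gamma\in\Omega_\eps$ have length at most $L(P)+2/W$. Then $L(\gamma)=L(P)+o(1)$. After a translation and a shift of the parameter, $\sup|\gamma-P|=o(1)$, and \textup{(U2)} and \textup{(U3)} still hold. Moreover, $\gamma$ can be marked at points within $o(1)$ of the corners of $P$ so that its total excess is $o(1)$. At each gate the points $x_B,x_C,d_B,d_C$ are within $o(1)$ of the gate.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:identity} to closed lifts of $\gamma$ and $P$. Put $\omega=W^{-1/2}$.

\emph{Step 1: each line has a nearly straight stretch.}
Mark $\gamma$ at the parameters of the corners of $P$. By (U1) and Lemma~\ref{lem:identity}, the total excess is at most $K$. The long edge of a line $\ell$ contains $W$ disjoint stretches, each going round $\ell$ twice and avoiding the windows of the corners. Choose one on which the excess of $\gamma$ is at most $K/W$. By \eqref{eq:straight}, on this stretch $\gamma$ lies within $K\omega$ of a translate $\ell+z_\ell$.

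\emph{Step 2: the frame is rigid.}
Let $\ell'$ be a support of $\ell$ not parallel to it, and let $u,u'$ be their directions. The two tests (T3), applied to the chosen stretches, give
\begin{equation}\label{eq:meet}
 |\ip{u\times u'}{z_\ell-z_{\ell'}}|\le K\omega .
\end{equation}
For the axes, in coordinates along the axes, these are three conditions which say that their translates pass within $K\omega$ of a common point. Translate $\gamma$ so that this point is $O$; we may then take $|z_\ell|\le K\omega$ for the axes. The vectors $u\times u'$, as $u'$ runs through the supports of $\ell$, span $u^\perp$. So \eqref{eq:meet} lets us take $|z_\ell|\le K\omega$ for the braces, and then for the rods.

\emph{Step 3: the choice of marks.}
At a pair of opposite corners, (T2) gives points $m,m'$ with $m-m'\in\R_{>0}(f+\nu)$. We use them as marks. Together they contribute $\ip f{m-m'}\ge0$ to Lemma~\ref{lem:identity}. At the gates we use the marks of Lemma~\ref{lem:barrier}, chosen independently.

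Consider a pinned corner at $p$, with incoming direction $u$ and force $f$. We claim that its window has a point $m$ such that
\begin{equation}\label{eq:pin}
 \ip f{m-p}+\tfrac12e\ \ge\ K^{-1}|m-p|-K\omega,
\end{equation}
where $e$ is the excess, with respect to $u$, of the part of the window before $m$. By (T1) and Step~2, the window has points $x_\pm$ within $K\omega$ of
\[
 y_\pm=p+s_\pm w_\pm+\mu_\pm f,\qquad s_\pm\in\R,\quad \mu_\pm\ge0 .
\]
Recall that $0<\pm\ip f{w_\pm}\le\sigma|f|$. If $s_+\ge0$ or $\mu_+|f|\ge2\sigma|s_+|$, then $\ip f{y_+-p}\ge K^{-1}|y_+-p|$, and we take $m=x_+$. If $s_-\le0$ or $\mu_-|f|\ge2\sigma|s_-|$, we take $m=x_-$ for the same reason.

Otherwise $s_+<0<s_-$, and $y_\pm-p$ is within $3\sigma|s_\pm|$ of $s_\pm w$. Put $s=s_--s_+$, and let $m$ be the later of $x_+$ and $x_-$. The arc between these points has a chord within $3\sigma s+K\omega$ of $\pm sw$, so
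\[
 e\ \ge\ (1-|\ip uw|-6\sigma)s-K\omega\ \ge\ 14\sigma s-K\omega .
\]
Also $\ip f{m-p}\ge-2\sigma s-K\omega$ and $|m-p|\le2s+K\omega$. This proves \eqref{eq:pin}.

Taking the mean in Lemma~\ref{lem:identity}, we obtain
\[
 \frac2W\ \ge\ L(\gamma)-L(P)\ \ge\ K^{-1}\sum_{\text{pinned}}|m-p|+\sum_{\text{gates}}(ag_C+bg_B)+\tfrac12X-K\omega,
\]
where $X$ is the mean total excess. Hence $L(\gamma)-L(P)$, the distances $|m-p|$ at pinned corners, the gaps $g_B,g_C$, and the total excess for every choice of the marks on the arcs $D$ are all $o(1)$.

\emph{Step 4: positions.}
By \eqref{eq:straight}, a piece of $\gamma$ whose edge has a pinned end stays within $o(1)$ of the line of that edge. The same holds for an edge along a line of the frame, however long it is. Indeed, at every passage through the base point the piece is nearly straight, so the argument of Step~2 places it within $o(1)$ of the line; and such a passage occurs in every turn.

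The marks at opposite corners, and the points $x_B,d_B,d_C$ at the gates, are therefore within $o(1)$ of two non-parallel lines through the corresponding corner. So they are within $o(1)$ of that corner, and so is $x_C=d_C+g_Ce_3$. By \eqref{eq:straight}, the pieces along $C$ also stay near their edges.

Along each piece, arc length and the coordinate in the direction of the edge differ by at most the excess. The number of pieces is bounded. So, after a shift $t_0$ of the parameter with $|t_0|\le6r$, we have $\sup|\gamma-P|=o(1)$. Comparing this with (U1) on the long edges of two axes shows that $|t_0|$ is at most a fixed multiple of $\delta$. By the choice of $\delta$, the shift does not change the crossing numbers. It does not affect the arcs in (S1)--(S3), which stay inside their windows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:confine} leaves only one way out of $\Omega_\eps$: a gate could become unseated. We show that this costs length, by comparing the rope with the model.

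\begin{proposition}\label{prop:replace}
Let $W$ be large and $\eps$ small. Let $\gamma\in\Omega_\eps$ have length at most $L(P)+2/W$, and suppose that it is not strictly seated at some gate. Then $\Omega_\eps$ contains a rope of length at most $L(\gamma)-\varphi\eps/2$.
\end{proposition}

\begin{proof}
Normalise $\gamma$ as in Proposition~\ref{prop:confine}, and take coordinates along $e_1,e_2,e_3$ centred at the gate. The \emph{level} of a point of $B$ or $C$ is the absolute value of its first coordinate, and that of a point of $D$ is the absolute value of its second coordinate.

\emph{Where to cut.}
Call a point of the three windows, of level between $r$ and $4r$, \emph{bad} if its tangent differs by more than $\varphi^2$ from the direction of its edge. By (R1), the arc of length $\varphi^2\eps$ centred at a bad point has excess at least $\varphi^6\eps/8$. The total excess is $o(1)$, so the bad points are covered by $o(1)/\eps$ arcs of length $2\eps$. Hence there is $\rho\in[2r,3r]$ such that no bad point has level within $20\eps$ of $\rho$.

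Let $Q$ be the cube $[-\rho,\rho]^3$. Along each leg, all crossings of these levels are in the same direction, so there is just one. Thus $\gamma\cap Q$ consists of three arcs. Within $20\eps$ of the face through each of their six endpoints, the strand concerned is a single nearly straight graph.

Let $q$ minimise the sum of the distances to the six endpoints, and let $L^*$ be the minimum. This sum is strictly convex, and for endpoints lying on $P$ it is minimised at the gate, by (G1). So $q=o(1)$. The segments from $q$ to the endpoints satisfy (G1) by minimality, and (G2)--(G4) by openness. They form a gate, to which $a$ and $b$ now refer. Lemmas~\ref{lem:identity} and~\ref{lem:barrier} give
\begin{equation}\label{eq:old}
 L(\gamma\cap Q)\ \ge\ L^*+2(a+b)\eps+\varphi\eps .
\end{equation}

\emph{The replacement.}
Put new corners at $q+t_B$, $q+t_C$ and $q$. From each endpoint, enter $Q$ tangentially to $\gamma$ along a circle of radius $\eps$, turn through an angle $O(\varphi^2)$ until the tangent points at the appropriate new corner, and continue straight to it. Round the three corners as in the model. Let $\tilde\gamma$ be the resulting closed curve. By \eqref{eq:model},
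\[
 L(\tilde\gamma\cap Q)\ \le\ L^*+2(a+b)\eps+O(\varphi^2\eps)+O(\eps^2/r).
\]
Together with \eqref{eq:old}, this gives $L(\tilde\gamma)\le L(\gamma)-\varphi\eps/2$.

The curve $\tilde\gamma$ has thickness $\eps$. For the new arcs this is Lemma~\ref{lem:model}. Near each cut the curve is a single nearly straight graph satisfying (R1). The other parts of $\gamma$ are at least $20\eps$ from the new arcs.

The replacement changes positions and lengths by $o(1)$, so (U1) holds. The crossing numbers of the tests and the conditions at the other gates are unchanged. At this gate (U3) follows from Lemma~\ref{lem:model}.

\emph{The knot type.}
It remains to show that $\tilde\gamma$ is an unknot. By (S2), the arcs of $\gamma\cap Q$ are graphs up to level $r/2$. Between the levels $r/2$ and $\rho$, each of the six pieces lies in its own thin cylinder about a leg, and the boundary of this cylinder meets $\gamma$ in just two points. The unknot has no non-trivial summand, so each piece is isotopic within its cylinder to a straight segment. After these isotopies, (S1), (S2) and (U3) show that $\gamma\cap Q$ satisfies the hypotheses of Lemma~\ref{lem:layers}. So does $\tilde\gamma\cap Q$, with the same endpoints. Hence $\tilde\gamma$ is isotopic to $\gamma$, and $\tilde\gamma\in\Omega_\eps$.
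\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=\varphi/4$. Fix a large $W$, and take $\eps$ so small that Lemma~\ref{lem:nonempty} and Proposition~\ref{prop:replace} apply and $c\eps<1/W$. By compactness, $\Omega_\eps$ has a shortest member $\gamma$, and $L(\gamma)\le L(P)+1/W$.

Let $(\gamma_s)_{0\le s\le1}$ be a deformation of $\gamma$ through ropes of length at most $L(\gamma)+c\eps$. All the $\gamma_s$ are unknots. The set of $s$ for which $\gamma_s\in\Omega_\eps$ is closed and contains $0$. We show that it is open.

Suppose that $\gamma_s\in\Omega_\eps$. By Proposition~\ref{prop:confine}, it satisfies (U1) with strict inequality after normalisation. It is strictly seated at every gate, for otherwise Proposition~\ref{prop:replace} would give a member of $\Omega_\eps$ shorter than $\gamma$. The crossings in (S1) are transverse in projection and close to one another, so strict seating persists under small $C^1$ perturbations. The crossing numbers are locally constant. Hence the nearby ropes of the deformation belong to $\Omega_\eps$.

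Thus the whole deformation lies in $\Omega_\eps$. None of its ropes is shorter than $\gamma$, and by (U1) none is a round circle. Finally, $L(\gamma)=L(P_W)+o(1)$, and $L(P_W)\to\infty$. Taking $k$ sufficiently different values of $W$, and then $\eps$ small enough for all of them, gives $k$ Gordian unknots of different lengths.
\end{proof}

\section{Conclusion and open questions}

We have shown that a perfectly flexible, frictionless and arbitrarily thin unknotted rope can be stuck in a flat $3$-torus. Its large-scale shape is held by tension and by clasps, and the clasps could all be undone if the loop $C$ were free to shrink across its disc. That loop is held by the thickness of the rope, at the gates.

The gates and the loop are constructed in Euclidean space. Periodicity enters only through the closed geodesics of the frame, which carry tension without being supported by anything. A bounded network in $\R^3$ cannot do this, so a frame there would need members in compression. This is why our method does not reach the original problem, which heads the following questions.
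\begin{enumerate}
\item Is there a Gordian unknot in $\R^3$? In particular, is there a stable configuration of rope in $\R^3$ which holds long straight strands taut and could replace our frame?
\item Does every closed hyperbolic $3$-manifold contain arbitrarily thin Gordian unknots?
\item Our examples are very long, and we have made no attempt to optimise the constants. How short can a thin Gordian unknot in the unit cubic torus be?
\item Theorem~\ref{thm:main} shows that extra length $c\eps$ does not suffice to untie our ropes. Can the extra length needed be an arbitrarily large multiple of the thickness?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ayala} J.~Ayala, Geometric constraints in link isotopy, arXiv:2506.04442.
\bibitem{AB} J.~Ayala Hoffmann and F.~Bauermeister, Gordian diagrams and energy on the Reidemeister graph, arXiv:2612.39631.
\bibitem{AH} J.~Ayala Hoffmann and J.~Hass, Gordian unlinks, \emph{Rev. Mat. Iberoam.} 42 (2026), 2193--2203.
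\bibitem{Bau} F.~Bauermeister, Gordian split links in the Gehring ropelength problem, \emph{Fund. Math.} 275 (2026), 217--253.
\bibitem{CFKSW} J.~Cantarella, J.~H.~G.~Fu, R.~Kusner, J.~M.~Sullivan and N.~C.~Wrinkle, Criticality for the Gehring link problem, \emph{Geom. Topol.} 10 (2006), 2055--2115.
\bibitem{CKS} J.~Cantarella, R.~B.~Kusner and J.~M.~Sullivan, On the minimum ropelength of knots and links, \emph{Invent. Math.} 150 (2002), 257--286.
\bibitem{CH} A.~Coward and J.~Hass, Topological and physical link theory are distinct, \emph{Pacific J. Math.} 276 (2015), 387--400.
\bibitem{Everaers} R.~Everaers, S.~K.~Sukumaran, G.~S.~Grest, C.~Svaneborg, A.~Sivasubramanian and K.~Kremer, Rheology and microscopic topology of entangled polymeric liquids, \emph{Science} 303 (2004), 823--826.
\bibitem{FHW} M.~H.~Freedman, Z.-X.~He and Z.~Wang, M\"obius energy of knots and unknots, \emph{Ann. of Math.} 139 (1994), 1--50.
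\bibitem{GMSM} O.~Gonzalez, J.~H.~Maddocks, F.~Schuricht and H.~von der Mosel, Global curvature and self-contact of nonlinearly elastic curves and rods, \emph{Calc. Var. Partial Differential Equations} 14 (2002), 29--68.
\bibitem{KK} R.~Kusner and W.~Kusner, A Gordian pair of links, \emph{Geom. Dedicata} 217 (2023), article 47.
\bibitem{LSDR} R.~A.~Litherland, J.~Simon, O.~Durumeric and E.~Rawdon, Thickness of knots, \emph{Topology Appl.} 91 (1999), 233--244.
\bibitem{Nab} A.~Nabutovsky, Non-recursive functions, knots ``with thick ropes'', and self-clenching ``thick'' hyperspheres, \emph{Comm. Pure Appl. Math.} 48 (1995), 381--428.
\bibitem{Ozawa} M.~Ozawa, Ropelength-filtered knot spaces, arXiv:2604.17905.
\bibitem{PPS} P.~Piera\'nski, S.~Przyby\l{} and A.~Stasiak, Gordian unknots, arXiv:physics/0103080.
\bibitem{Ver} A.~Vernitski, There are hard braids, arXiv:2611.27472.
\end{thebibliography}

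\end{document}
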